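\documentclass[11pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\operatorname{wt}}

\title{Classification of Gaussian posets \\ satisfying two local axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite poset is Gaussian when its bounded $P$-partitions are enumerated by a product of the kind found by MacMahon for plane partitions. The connected Gaussian posets are conjectured to be the minuscule posets of R.A. Proctor. We prove this for posets that have no criss cross and in which every diamond with a tail of length at most four has a neck of that length. No least or greatest element is assumed. The full conjecture is not proved here, but it is reduced to the exclusion of four configurations, each on at most seven elements. We also prove two properties of all Gaussian posets, one being that no element has three upper covers or three lower covers.
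\end{abstract}

\section{Introduction}

This paper concerns finite posets whose bounded $P$-partitions are counted by a product formula. Every known example comes from a minuscule representation of a semisimple Lie algebra. We ask whether the formula forces the representation to exist, and we study this question by combinatorial means.

For a finite poset $P$ and $m \ge 0$, let $U_m(P)$ be the sum of $q^{\sum_x f(x)}$ over all order reversing maps $f : P \to \{0,\dots,m\}$. Then $P$ is \emph{Gaussian} if there are positive integers $h_1,\dots,h_{|P|}$ such that
\begin{equation}\label{EqGauss}
U_m(P) = \prod_{i=1}^{|P|} \frac{1-q^{m+h_i}}{1-q^{h_i}} \qquad \text{for all } m \ge 0.
\end{equation}

\begin{table}[h!]
\centering
\begin{tabular}{|l||c|}
\hline
\textbf{Connected minuscule posets} & \textbf{Construction} \\
\hline\hline
Rectangles & $[a] \times [b]$ \\
Shifted staircases & $J([2] \times [b])$ \\
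Double tailed diamonds & $[a] \oplus ([1] \sqcup [1]) \oplus [a]$ \\
The $E_6$ and $E_7$ posets & $J^2([2]\times[3])$ and $J^3([2]\times[3])$ \\
\hline
\end{tabular}
\caption{Here $[a]$ is a chain and $J(P)$ is the lattice of ideals of $P$.}
\label{TableMinuscule}
\end{table}

R.A. Proctor introduced the minuscule posets in 1984 \cite{BLPP}; they are listed in Table \ref{TableMinuscule}. With R.P. Stanley he showed that they are Gaussian. Whether any other connected Gaussian poset exists is posed as an open problem in \cite[Ex.~3.172]{Sta}, and the conjectured answer is no; see \cite[Rem.~7.2]{RuSh} and \cite[\S 11.3]{Gre}. Stanley's exercise also contains the general structural results known to us. It shows that a connected Gaussian poset is graded, that the $h_i$ are its ranks, and that no element covers two minimal elements.

Proctor later generalized the minuscule posets to the $d$-complete posets \cite{DDCT}. These are defined by local axioms indexed by $k \ge 3$, which Proctor and L.M. Scoppetta compared in \cite{ProScop}. M.C. Strayer gave coloring axioms for both classes in \cite{Unify} and classified the resulting posets in \cite{dC,Min}. The axiom that gives these theories their global rigidity is the completion axiom for $k=3$. It says that two elements with a common lower cover have a common upper cover, and it forces a finite connected poset to have a greatest element.

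Our main result is Theorem \ref{TheoremClassify}. It classifies the Gaussian posets that satisfy two local properties. One is the No Criss Cross axiom of \cite{ProScop}, and the other is a weak form of the completion axioms for $k=4,5,6$. These two properties say little by themselves; for example, every convex subset of $\mathbb{Z}^n$ has both. We derive the completion axiom for $k=3$ and its dual from them and \eqref{EqGauss}. We have not been able to remove the two hypotheses, so the conjecture itself remains open. Theorems \ref{TheoremDegree} and \ref{TheoremParity} hold without them.

The expression $U_m(P)$ is a polynomial in $q^m$. It is essentially the $q$-Ehrhart polynomial of F. Chapoton \cite{Cha} for the order polytope, whose Newton polygon was found by J.S. Kim and U-K. Song \cite{KiSo}. Formula \eqref{EqGauss} says that this polynomial vanishes at $m=-j$ to an order equal to the size of rank $j$. We expand it about this zero in such a way that each power of $q$ involves only ranks near $j$. Division by the expected factor must leave no poles. We show that the first few polar coefficients count local defects of $P$, each coefficient with a single sign.

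We give definitions in Section \ref{SectionDefinitions}. The expansion and the two general theorems are obtained in Section \ref{SectionHeight}. Section \ref{SectionCancel} develops the cancellations needed in Section \ref{SectionDiamond}, where the polar coefficients are computed. The classification appears in Section \ref{SectionClassify}. In Section \ref{SectionRep} we restate it in terms of representations and describe what remains.

\section{Poset definitions}\label{SectionDefinitions}

All posets are finite, and standard terms are as in \cite{Sta}. We write $x \to y$ when $y$ covers $x$. Then $x$ is a \emph{lower cover} of $y$, the element $y$ is an \emph{upper cover} of $x$, and the two are \emph{neighbors}. A poset is \emph{graded} if all of its maximal chains have the same length. We normalize its rank function $\rho$ so that minimal elements have rank $1$. We use the following known results.

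\begin{theorem}[{\cite[\S 6]{BLPP}, \cite[Ex.~3.172]{Sta}}]\label{TheoremKnown}
\leavevmode
\begin{enumerate}[(a),nosep]
\item Minuscule posets are Gaussian.
\item A poset is Gaussian if and only if its connected components are Gaussian.
\item A connected Gaussian poset $P$ is graded, and the $h_i$ are the numbers $\rho(x)$ for $x \in P$.
\end{enumerate}
\end{theorem}

A \emph{diamond} $(w;x,x';y)$ consists of distinct elements with $w \to x \to y$ and $w \to x' \to y$. Its \emph{bottom} is $w$, its \emph{elbows} are $x$ and $x'$, and its \emph{top} is $y$. A \emph{tail of length $l$} for this diamond is a chain $w_l \to \cdots \to w_1 = w$ in which each of $w_2,\dots,w_l$ has only one upper cover. Dually, a \emph{neck of length $l$} is a chain $y = y_1 \to \cdots \to y_l$ in which each of $y_2,\dots,y_l$ has only one lower cover. Our two hypotheses are the following properties:
\begin{itemize}[nosep]
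\item [] (NCC) No two distinct elements have two common upper covers.
\item [] (TN) For $l \in \{2,3,4\}$, every diamond with a tail of length $l$ has a neck of length $l$.
\end{itemize}
The property NCC is self-dual. Every $d$-complete poset, and so every minuscule poset, satisfies both. Indeed, a diamond with a tail of length $l$ and a neck of length $l-1$ is there a $d_{l+2}^-$-interval in the sense of \cite{DDCT}, and its completion lengthens the neck.

Two distinct elements are \emph{upper linked} if they have a common upper cover, and \emph{lower linked} if they have a common lower cover. The next two properties of a graded poset will be obtained by induction on $j$:
\begin{itemize}[nosep]
\item [] (DP$j$) Two elements of rank $j$ are upper linked if and only if they are lower linked.
\item [] (EQ$j$) For $l \in \{2,3,4\}$, every diamond with elbows of rank $j$ has equally many necks and tails of length $l$.
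\end{itemize}

\section{Height functions and two properties of all Gaussian posets}\label{SectionHeight}

In this section we expand $U_m(P)$ about $m=-j$. Theorems \ref{TheoremDegree} and \ref{TheoremParity} are read from the first terms of this expansion that can have a pole.

Let $P$ be graded and fix one of its ranks $j$. The \emph{level} of $x$ is $\ell(x) := \rho(x)-j$. The elements of level $0$ are \emph{sites} and those of level $\pm 1$ are \emph{links}. A neighbor of $x$ is \emph{inner} if it is closer to level $0$ than $x$ is, and \emph{outer} otherwise.

Let $H : P \to \mathbb{Z}$ satisfy $H(x) \equiv \ell(x) \pmod 2$ and $H(x) \ge -|\ell(x)|$ for all $x$. When we say that one element is \emph{higher than} or \emph{lower than} another, we are comparing values of $H$. Neighbors never have the same value. An element is \emph{rising} if one of its upper covers is higher than it, \emph{falling} if one of its lower covers is higher than it, and a \emph{peak} if it is neither.

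\begin{definition}
The map $H$ is a \emph{height function} if no element is both rising and falling. The \emph{energy} of $x$ is $(H(x)+|\ell(x)|)/2$, and $x$ is \emph{excited} if this is positive. The energy $e$ of $H$ is the sum of the energies of the elements. Let $z$ be a variable, put $\eps := 1+z$, and define
\[
\wt(H) := q^{e} z^{\nu} \eps^{-\pi}, \qquad \nu := \#\{\text{rising elements}\} - \#\{x : \ell(x)<0\}, \qquad \pi := \#\{\text{sites}\} - \#\{\text{peaks}\}.
\]
Set $F_j(P) := \sum_H \wt(H)$, where the sum is over all height functions.
\end{definition}

The \emph{ground function} $-|\ell|$ has weight $1$. Its rising elements, peaks, and falling elements are respectively those of negative, zero, and positive level. The coefficient of each power of $q$ in $F_j(P)$ is a rational function of $z$. A \emph{pole} will always be a pole at $\eps=0$, and a series in $q$ is \emph{regular} if none of its coefficients has a pole.

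\begin{lemma}\label{LemBasic}
Let $H$ be a height function.
\begin{enumerate}[(a),nosep]
\item If $x$ is not falling, then $H(x) \ge \ell(x)$. If $x$ is not rising, then $H(x) \ge -\ell(x)$.
\item If $x$ is excited and $|\ell(x)| \ge 2$, then all inner neighbors of $x$ are excited.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (a) is immediate when $\ell(x) \le 0$. Otherwise $x$ has a lower cover, which is lower than $x$ and hence rising. Now induct on the level. The second claim is dual. For (b), suppose $\ell(x) \ge 2$. An unexcited lower cover of $x$ would be lower than $x$. It would then be rising with negative height, contrary to (a). The other case is dual.
\end{proof}

\begin{proposition}\label{PropRegular}
If $P$ is connected and Gaussian, then $F_j(P)$ is regular for every rank $j$.
\end{proposition}

\begin{proof}
For a convex subset $C$ of $P$, let $G(C)$ and $S(C)$ be the generating functions for the order reversing maps and the strictly order preserving maps $C \to \mathbb{Z}_{\ge 0}$. We first show
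\begin{equation}\label{EqBrion}
U_m(P) = \sum_{I} (-q^{m+1})^{|I|}\, S(I)\, G(P-I),
\end{equation}
where $I$ runs over ideals. This is Brion's formula for the order polytope; compare \cite{BeKu}. Use the convolution $(A*A')(C) := \sum_I A(I)A'(C-I)$ over ideals $I$ of $C$. Separating the values that exceed $m$ gives $G = (q^{(m+1)|\cdot|}G) * U_m$. We also have $G = \cdots * \zeta_{q^2} * \zeta_q * \zeta_1$, where $\zeta_t(C) := t^{|C|}$. The inverse of $\zeta_t$ is $(-t)^{|C|}$ on antichains and zero otherwise. Hence the inverse of $G$ is $(-1)^{|\cdot|}S$, and \eqref{EqBrion} follows.

Put $z=-q^{m+j}$ and add $1-j$ to the values on $I$. The right side of \eqref{EqBrion} becomes $Z(z) := \sum z^{|I|} q^{\sum_x n(x)}$. Here $n$ is strictly order preserving with $n \ge \ell$ on $I$, and order reversing with $n \ge 0$ on $P-I$. Set $H := 2n-\ell$. The conditions now say that $H$ is increasing with $H \ge \ell$ on $I$, and decreasing with $H \ge -\ell$ on $P-I$. So $I$ contains every rising element and no falling element, and $H$ is a height function.

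Conversely, let $H$ be a height function and let $I$ consist of its rising elements and any set of its peaks. Every lower cover of an element of $I$ is lower than that element, and so lies in $I$. This fact, its dual, and Lemma \ref{LemBasic}(a) show that $(I,H)$ meets the conditions. The energy of $x$ is $n(x)-\min(\ell(x),0)$. Summing over the choices of peaks therefore gives
\[
Z(z) = F_j(P)\ \eps^{\#\{\text{sites}\}} \prod_{\ell(x)<0} z q^{\ell(x)}.
\]
By Theorem \ref{TheoremKnown}(c), the polynomial $Z(z)$ agrees with $\prod_x (1+zq^{\ell(x)})/(1-q^{\rho(x)})$ for infinitely many $z$. So they are equal, and $F_j(P)$ is the regular series
\[
\prod_{\ell(x)>0} (1+zq^{\ell(x)}) \prod_{\ell(x)<0} (1+z^{-1}q^{-\ell(x)}) \prod_{x} (1-q^{\rho(x)})^{-1}. \qedhere
\]
\end{proof}

\begin{theorem}\label{TheoremDegree}
Let $P$ be a connected Gaussian poset.
\begin{enumerate}[(a),nosep]
\item Every element has at most two upper covers and at most two lower covers.
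\item For every rank $j$, the number of elements of rank $j+1$ with two lower covers equals the number of elements of rank $j-1$ with two upper covers.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $n_d$ (respectively $n'_d$) count the links of level $1$ (respectively $-1$) that neighbor $d$ sites. A height function of energy $1$ excites one site or one link. So the coefficient of $q$ in $F_j(P)$ is
\[
\#\{\text{sites}\} + \sum_{d \ge 1} \left(n_d z^d + n'_d z^{-1}\right)\eps^{1-d}.
\]
Suppose the largest $d$ with $n_d+n'_d>0$ is at least $3$. The coefficient of $\eps^{1-d}$ gives $(-1)^d n_d = n'_d$, so $d$ is even. The coefficient of $\eps^{2-d}$ is then $-dn_d-n'_d-n_{d-1}-n'_{d-1}$. This is negative, contrary to Proposition \ref{PropRegular}. Since $j$ was arbitrary, (a) holds. The coefficient of $\eps^{-1}$ is now $n_2-n'_2$, which proves (b).
\end{proof}

An element $v$ is \emph{merging} if its principal ideal $I_v$ contains at least two minimal elements. Its \emph{cost} is $\sum_{x \in I_v}(\rho(x)-1)$. The next theorem is not needed for the classification, but it restricts every possible counterexample to the conjecture. Its lowest case is Stanley's result that no element covers two minimal elements.

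\begin{theorem}\label{TheoremParity}
Let $P$ be a connected Gaussian poset with no least element. Among the merging elements $v$ of least cost, exactly half have $|I_v|$ even.
\end{theorem}

\begin{proof}
Take $j=1$ and let $H$ be a height function with $\pi \ge 1$. From each site, move repeatedly to a higher neighbor until a peak is reached. Two of these paths end at the same peak. Neighbors that are not merging lie above the same site, so one of the two paths contains a merging element. The first such element $v$ on that path is entered from a rising lower cover. Hence $H(v) \ge \ell(v)$ by Lemma \ref{LemBasic}(a). The inequality $H \ge \ell$ passes to lower covers, since a lower cover is either higher or rising. So it holds on $I_v$, and the energy of $H$ is at least the cost of $v$.

Equality holds only when $H=\ell$ on $I_v$ and $H=-\ell$ elsewhere, and this is a height function. If $v$ has the least cost $c$, then its lower covers are not merging. So $I_v$ has exactly two sites by Theorem \ref{TheoremDegree}(a), and the weight is $q^c z^{|I_v|-1}\eps^{-1}$. Regularity of the coefficient of $q^c$ gives $\sum_v (-1)^{|I_v|}=0$.
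\end{proof}

\section{Cancellations among height functions}\label{SectionCancel}

In this section we describe the ranks near $j$ and give three ways in which poles cancel. The following assumptions are in force through Proposition \ref{PropStep}: the poset $P$ is connected and Gaussian, and it satisfies NCC, DP$i$ for $i \le j$, and EQ$i$ for $i<j$. We use Theorem \ref{TheoremDegree}(a) and Lemma \ref{LemBasic}(b) without comment. Make each rank into a graph by joining the lower linked pairs.

\begin{lemma}\label{LemPaths}
Let $C$ be a connected component of the subposet of elements of rank at most $j$.
\begin{enumerate}[(a),nosep]
\item Each rank of $C$ is a path.
\item For $l \in \{2,3,4\}$, the diamonds with elbows in rank $j$ of $C$ have at most one tail of length $l$ among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Induct on $j$; both parts are clear when $j=1$. By DP$(j-1)$ and NCC, each edge in rank $j-1$ has exactly one common upper cover, and every other element of rank $j$ has one lower cover. So passing to rank $j$ joins no components. The elements with one lower cover lie over ends of paths, at most one for each end. (A path with one vertex is regarded as having two ends.) This proves (a).

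For (b), let $u \to w$ be a tail of length $2$. If $u$ is alone in its rank of $C$, then so is $w$, and there is no other such tail. Otherwise $u$ is an end of its path, the element $w$ is the top of the diamond on the edge at $u$, and $w$ is an end of its own path. So one of the two upper covers of $w$ covers only $w$. This gives a neck of length $2$ for a diamond with elbows of rank $j-2$. If $w$ begins two tails, then it is alone in its rank and gives two such necks. By EQ$(j-2)$ and induction there is at most one such neck in $C$. This settles $l=2$.

Two different tails of length $l \le 4$ must therefore agree through some $w_k$ with $2 \le k<l$ and then part. The two lower covers of $w_k$ have no other upper covers, so they form a whole rank of $C$. Then $w_k,\dots,w_1$ are alone in their ranks, and both upper covers of $w_1$ cover only $w_1$. So the diamond with top $w_k$ has two necks of length $k+1 \le 4$. This contradicts EQ and (b) at a smaller rank.
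\end{proof}

The sites thus form disjoint paths. Each edge $f$ of these paths lies in one diamond, with top $y_f$ and bottom $w_f$. We call these links \emph{full}. Every other link neighbors one site and is a \emph{half link}. An element of level $\pm 2$ with two links as neighbors is a \emph{hinge} if these links share a site, called its \emph{middle site}, and a \emph{bridge} otherwise. A hinge is \emph{full} if both of its links are full. A \emph{stub} is an element of level $\pm 2$ whose only inner neighbor is a full link. By DP$(j-1)$ there are no bridges of level $-2$. Each pair of adjacent edges has exactly one full hinge of level $-2$ and at most one of level $2$. Our goal is to exclude bridges of level $2$.

The \emph{shadow} of an element is the set of sites comparable to it. The \emph{support} of $H$ is the union of the shadows of its excited elements. We say $H$ is \emph{connected} if the intersection graph of these shadows is nonempty and connected. Let $W_K$ be the sum of the weights of the connected height functions with support $K$.

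\begin{lemma}\label{LemConnected}
Suppose that every $W_K$ is regular modulo $q^n$.
\begin{enumerate}[(a),nosep]
\item The coefficient of $q^n$ in $\sum_K W_K$ has no pole.
\item If $N<2n$ and every $W_K$ has at most simple poles modulo $q^N$, then the coefficient of $q^N$ in $\sum_K W_K$ has at most a simple pole.
\end{enumerate}
\end{lemma}

\begin{proof}
Two neighbors compare as they do in the ground function unless the outer one is excited, and the outer shadow contains the inner one. So the excited elements that affect whether a given element is rising or falling all lie in one component of the intersection graph. Hence a height function splits uniquely into connected ones with disjoint supports, any such family can be superposed, and weights multiply. As in the polymer expansions of statistical mechanics, we obtain $F_j(P) = \sum W_{K_1}\cdots W_{K_s}$, summed over sets of disjoint supports. Each $W_K$ is divisible by $q$. So a product of two or more factors is regular modulo $q^{n+1}$, and in case (b) it has at most simple poles modulo $q^{N+1}$. Now apply Proposition \ref{PropRegular}.
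\end{proof}

Fix a height function $H$. A link is \emph{active} if it is higher than at least one of its sites, and \emph{dominant} if it is higher than all of them. Join each active link to those of its sites that are lower than it. The components of the graph formed by these edges are the \emph{blocks} of $H$. The links of a block all have the same level, since no site is both rising and falling. For the same reason, if one of $y_f$ and $w_f$ is active, then the other is lower than it and lower than both sites of $f$.

A block with no half link is \emph{free} if, for each edge $f$ carrying one of its links, all outer neighbors of $y_f$ and of $w_f$ are lower than both $y_f$ and $w_f$. A block with no half link that is not free is \emph{held}. Set
\[
B := \#\{\text{held blocks}\}, \qquad \Delta := \#\{\text{dominant links}\} - \#\{\text{peaks of nonzero level}\}.
\]
To \emph{flip} a free block is to exchange $H(y_f)$ and $H(w_f)$ for each edge $f$ carrying one of its links.

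\begin{lemma}\label{LemFlip}
\leavevmode
\begin{enumerate}[(a),nosep]
\item Every held block contains a link with an excited outer neighbor.
\item Free blocks can be flipped independently. The total weight of the resulting \emph{orbit} of height functions has a pole of order at most $\pi-\#\{\text{free blocks}\} \le B+\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a block with no half link, say with links of level $1$. If it is held, then for one of its edges $f$, some outer neighbor $d$ of $y_f$ or $w_f$ is higher than $w_f$. Since $w_f$ is rising, $d$ must cover $y_f$. Also $H(d) \ge 0$, so $d$ is excited. This proves (a).

Now let the block be free, with $s$ sites and hence $s-1$ dominant links. These links are peaks. Flipping changes the $s$ sites from rising to falling and replaces each peak $y_f$ by a peak $w_f$. The result is a height function with the same energy, the same support, and the same number of peaks. The other blocks are unchanged, and the new block is free. The exponent $\nu$ drops by $2s-1$. So summing over this flip multiplies the weight by $1+z^{1-2s}$, which is divisible by $\eps$.

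A block with $s$ sites and $h$ half links has $s-1+h$ dominant links. The sites that lie in blocks are exactly those that are not peaks. Hence $\pi = \sum_{\text{blocks}} (1-h)+\Delta$, and (b) follows.
\end{proof}

A bridge is \emph{bent} if it is higher than one of its links. A hinge is \emph{bent} if it is excited and either it or its middle site is higher than one of its links. A bent element, its two links, and its middle site (if any) carry at least four units of energy.

\begin{lemma}\label{LemBent}
Suppose $H$ has energy at most $6$. Then it has at most one bent element, and $\Delta \le 1$. Moreover $\Delta \le 0$ unless some hinge or bridge is higher than one of its links.
\end{lemma}

\begin{proof}
By NCC, two bent elements involve at least three links. Each needs two further units. A unit can be shared only by hinges of opposite levels with the same middle site, and these involve four links. In either case the energy is at least $7$.

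A dominant link $y$ that is not a peak has a higher outer neighbor $d(y)$, of energy at least $2$. Suppose each $d(y)$ has only one link. Then $y \mapsto d(y)$ is injective. Each $d(y)$ is a peak unless it has a higher outer neighbor, which has energy at least $3$. In that case all of the energy is used and the neighbor is a peak. So $\Delta \le 0$.

Otherwise let $d$ be a hinge or bridge that is higher than one of its links. Too little energy remains for a third link to be lower than an outer neighbor. So at most two dominant links fail to be peaks, and they are links of $d$. If both fail, then the energy bound forces $d$ to be higher than both and to be a peak. So $\Delta \le 1$.
\end{proof}

A bent hinge $d$ of level $2$ with middle site $p$ is \emph{swappable} if it satisfies the following conditions:
\begin{itemize}[nosep]
\item [] (Sw1) A link of $d$ that is lower than $d$ or $p$ has no higher neighbor other than $d$ or $p$.
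\item [] (Sw2) The upper covers of $d$ and the lower covers of $p$ are lower than both $d$ and $p$.
\end{itemize}
The definition for level $-2$ is dual.

\begin{lemma}\label{LemSwap}
Suppose $H$ has energy at most $6$ and a swappable hinge $d$. Exchanging $H(d)$ and $H(p)$ gives a height function in which $d$ is again swappable. This pairs the two orbits. Their combined weight has a pole of order at most $B-1$, where $B$ is computed for the member with $H(p)>H(d)$.
\end{lemma}

\begin{proof}
Let $\ell(d)=2$. No link is lower than both $d$ and $p$. So the smaller of $H(d)$ and $H(p)$ is less than the heights of both links. Suppose $H(p)>H(d)$. If both links are lower than $p$, then the exchange makes them and $p$ rising, and it moves a peak from $p$ to $d$. If only one link is lower than $p$, then it changes that link from falling to rising. By Sw1 and Sw2 nothing else changes. So the weight is multiplied by $z^3$ or $z$, and the step can be reversed. Only blocks containing a link of $d$ are affected, and these are not free by Sw2. Hence the exchange commutes with flips and contributes one more factor divisible by $\eps$. Finally, $\Delta \le 0$ when $H(p)>H(d)$ by Lemma \ref{LemBent}. Apply Lemma \ref{LemFlip}(b).
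\end{proof}

A subset $R \subseteq P$ is \emph{symmetric} if it contains all sites, all full links, and all inner neighbors of its elements, and it has an order reversing involution that fixes the sites.

\begin{lemma}\label{LemMirror}
Let $R$ be symmetric. Sum the weights of the connected height functions of a given energy and support whose excited elements lie in $R$. If this sum has at most a simple pole, then it has no pole.
\end{lemma}

\begin{proof}
Compose such a height function with the involution on $R$. An element outside $R$ is lower than its neighbors in $R$. So this exchanges the rising and falling elements of $R$ and changes nothing elsewhere. It replaces $\nu$ by $\pi-\nu$, which amounts to replacing $z$ by $z^{-1}$ in the weight. So the sum is invariant under this substitution. Since $(1+z^{-1})^{-1} = 1-\eps^{-1}$, its residue equals its own negative.
\end{proof}

\section{The diamond property}\label{SectionDiamond}

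Theorem \ref{TheoremDiamond} is the main result of this section. We now assume that $P$ also satisfies TN. By Lemma \ref{LemPaths}(b), for $l \in \{2,3,4\}$ and each edge $f$, the diamond on $f$ has
\[
\tau_l(f) := \#\{\text{necks of length } l\} - \#\{\text{tails of length } l\} \ge 0.
\]
Giving one unit of energy to each element of a neck of length $l$ produces a height function of weight $q^l z^2\eps^{-1}$. For a tail the weight is $q^l z^{-1}\eps^{-1}$. Together these contribute $\tau_l(f)$ to the coefficient of $q^l\eps^{-1}$.

\begin{lemma}\label{LemStubs}
We have $\tau_2=0$, and every $W_K$ is regular modulo $q^3$.
\end{lemma}

\begin{proof}
By Lemmas \ref{LemFlip} and \ref{LemBent}, the only orbits of energy at most $2$ that have poles are the necks and tails of length $2$. So Lemma \ref{LemConnected}(a) gives $\sum_f \tau_2(f)=0$, and every term vanishes.
\end{proof}

So each path of sites has at most one edge $f$ with stubs, and that edge has one stub on each side. This gives one more cancellation. Suppose that one link of $f$ and its stub each have energy $1$, one site of $f$ has energy $1$, the other site of $f$ is unexcited, and nothing else that neighbors that link, that stub, or the unexcited site is excited. Moving the two units to the other link of $f$ and its stub changes the unexcited site from rising to falling, or conversely. It multiplies the weight by $z^{\pm 1}$. We call this \emph{turning the stub}. The sum of the two weights has a pole of order at most $\pi-1$.

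Double poles detect the following elements. A \emph{cap} is an element of level $\pm 3$ whose only inner neighbor is a full hinge.
\begin{itemize}[nosep]
\item [] (O3) A bridge with two full links.
\item [] (O4) A bridge with one full link and one half link.
\item [] (O5) An element of level $3$ that covers two stubs.
\item [] (O6) A cap, or an element of level $3$ that covers a stub and a full hinge with disjoint shadows.
\end{itemize}

\begin{proposition}\label{PropDouble}
Let $3 \le n \le 6$, and suppose there is no element of type O$i$ for $i<n$. Then the coefficient of $q^n$ in $W_K$ has at most a double pole. Its coefficient of $\eps^{-2}$ is $(-1)^{n+1}$ times the number of elements of type O$n$ with shadow $K$.
\end{proposition}

\begin{proof}
Let $H$ be connected with energy $n$. By Lemma \ref{LemFlip}(b), its orbit can be ignored when $B+\Delta \le 1$.

\emph{Case 1: There is a bent hinge $d$.} Say $\ell(d)=2$, and let $p$ be its middle site. At most two units of energy remain beyond the four that $d$ requires.

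Suppose $d$ is swappable, and take $H(p)>H(d)$. A third held block would need a third link and an excited outer neighbor of that link, which uses the remaining energy. This link could not share a site with a link of $d$ while lying in a different block, and its outer neighbor would be a stub. So $H$ would be disconnected. Hence $B \le 2$, and Lemma \ref{LemSwap} leaves at most a simple pole.

Suppose Sw2 fails at an upper cover $u$ of $d$. Then $H(u) \ge 1$, so $u$ takes both remaining units and covers only $d$. Lemma \ref{LemBasic}(a) forces $H(d)=2$ and $H(p)=0$. There is one block, and $\Delta=1$. So $B+\Delta=2$ exactly when $d$ is full, that is, when $u$ is a cap. The weight is then $q^6z^5\eps^{-2}$. For a cap of level $-3$ it is $q^6z^{-3}\eps^{-2}$.

Suppose Sw1 fails and $H(d)>H(p)$. Then a link of $d$ has a second upper cover of height $2$. There is one block and $\Delta=0$.

In the remaining failures $H(p)>H(d)$, since otherwise $p$ is rising and has no higher lower cover. So $\Delta \le 0$. If Sw1 fails, then a link of $d$ is inactive and its other site is excited. If Sw2 fails at a half link covered by $p$, then that link is excited. Also $p$ lies on at most one edge, so a link of $d$ is a half link. If Sw2 fails at a full link $w_f$, then $y_f$ and $w_f$ are both excited, which forces the other site of $f$ to be excited. This uses all of the energy and makes both links inactive. In each situation at most one held block contains a link of $d$, and too little energy remains for another. So $B \le 1$.

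\emph{Case 2: There is a bent bridge.} If $n=4$, then its links have height $1$ and it has height $2$. Here $\Delta=1$, and $B$ is the number of its full links. So $B+\Delta=2$ exactly for type O4, with weight $q^4z^5\eps^{-2}$. If $n \ge 5$, then both links are half links. A held block would use the remaining energy on a full link and its stub. That link could share no site with the links of the bridge, so $H$ would be disconnected. Hence $B=0$.

\emph{Case 3: Nothing is bent.} Then $\Delta \le 0$, so we may assume $B \ge 2$. For each held block choose an excited outer neighbor of one of its links. An excited hinge that is not bent has both links in one block. If a chosen neighbor is a bridge, then $n \le 4$. For $n=3$ the two blocks must share it, and we obtain type O3 with weight $q^3z^4\eps^{-2}$. For $n=4$ it has type O4 and uses three units, leaving too little for a second held block.

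Otherwise each chosen neighbor is a stub or a full hinge. With their links these use two and three units respectively, and different blocks use different elements. At least one more unit is needed for $H$ to be connected. So $B=2$, and there are two possibilities.

Suppose both are stubs. They belong to different paths, because the two links of an edge cannot both be active. So some excited element has a shadow meeting two paths. With at most two units remaining, one such element must have level $3$ and cover both stubs. Thus $n=5$, and we obtain type O5 with weight $q^5z^4\eps^{-2}$.

Suppose one is a stub and the other is a full hinge. Exactly one unit remains. If it is on a site, then that site is common to the two shadows, and turning the stub leaves at most a simple pole. Otherwise the two shadows are disjoint, and the unit is on a new element whose shadow meets both. This is not a link, since the blocks are distinct. It is not of level $\pm 2$, since there is no O3. It is not of level $-3$, by DP$(j-2)$. So it has type O6, and the weight is $q^6z^5\eps^{-2}$.

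Each element of type O$n$ gives exactly one of the surviving height functions, and these have no free blocks. Setting $z=-1$ gives the stated signs.
\end{proof}

\begin{proposition}\label{PropStep}
The poset $P$ satisfies EQ$j$, and there are no bridges.
\end{proposition}

\begin{proof}
By Lemma \ref{LemStubs} we may apply Lemma \ref{LemConnected}(b) with $n=3$, first for $N=3$ and then for $N=4$. By Proposition \ref{PropDouble} there are no elements of types O3 and O4. So every bridge has two half links. In what follows, an excited half link that shares an unexcited site with an active link lies in the block of that link, and such a block is not held.

Consider energy $3$. The set $R$ of sites, full links, and stubs is symmetric. By Lemma \ref{LemMirror}, the height functions that excite only elements of $R$ contribute no pole. Any other connected height function with a held block is a neck or tail of length $3$, or consists of a full hinge and its links. The latter has weight $q^3z^3\eps^{-1}$ at level $2$ and $q^3z^{-2}\eps^{-1}$ at level $-2$. So Lemma \ref{LemConnected}(a) gives
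\[
\sum_f \tau_3(f) + \#\{\text{pairs of adjacent edges with no hinge of level } 2\} = 0.
\]
Every term vanishes. Hence every $W_K$ is regular modulo $q^4$. Now apply Lemma \ref{LemConnected}(b) with $n=4$, first for $N=5$ and then for $N=6$. By Proposition \ref{PropDouble} there are no elements of types O5 and O6. In particular there are no caps.

Consider energy $4$. Enlarge $R$ by the full hinges and by the necks and tails of length $3$. It is still symmetric. By Lemmas \ref{LemSwap} and \ref{LemMirror}, the height functions that excite only elements of $R$ contribute no pole. Let $H$ be any other connected height function of energy $4$. If it has a bent hinge, then this hinge has a half link and is swappable, so Lemma \ref{LemSwap} removes the pole. If it has a bent bridge, then its weight is $q^4z^4\eps^{-1}$, and each bridge gives one such function.

Now suppose nothing is bent and $H$ has a held block. If a full hinge is excited, then the fourth unit lies outside $R$. It is then on a cap or on a half link in the same block, and both are impossible. So a stub is excited, and two units remain. If no half link is excited, then $H$ is a neck or tail of length $4$. If a half link is excited, then $H$ is connected with a held block only when this half link shares a site with the edge of the stub and that site is excited. Turning the stub then removes the pole. So Lemma \ref{LemConnected}(a) gives
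\[
\sum_f \tau_4(f) + \#\{\text{bridges}\} = 0,
\]
and again every term vanishes.
\end{proof}

\begin{theorem}\label{TheoremDiamond}
Let $P$ be a connected Gaussian poset that satisfies NCC and TN. Then $P$ satisfies DP$j$ and EQ$j$ for every rank $j$. Each rank of $P$ is a path, and $P$ has a least element.
\end{theorem}

\begin{proof}
By Theorem \ref{TheoremDegree}(b) and NCC, each rank has equally many upper linked and lower linked pairs. In particular DP$1$ holds. Suppose DP$i$ holds for $i \le j$ and EQ$i$ holds for $i<j$. Proposition \ref{PropStep} gives EQ$j$. It also shows that every upper linked pair of rank $j+1$ is lower linked, so DP$(j+1)$ follows by counting. For the last statement, apply Lemma \ref{LemPaths}(a) at the top rank.
\end{proof}

\section{Classification of Gaussian posets satisfying NCC and TN}\label{SectionClassify}

We now build $P$ upward from its least element. This is similar to the extension processes of \cite{DDCT,Min}. Throughout, $P$ is connected, Gaussian, and satisfies NCC and TN, and we write EQ for the properties EQ$j$. The first lemma controls tails longer than those covered by EQ.

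\begin{lemma}\label{LemEnds}
Let $M=[u,v]$ be a union of consecutive ranks of $P$. Let $u$ have $k'$ lower covers and let $v$ have $k$ upper covers.
\begin{enumerate}[(a),nosep]
\item If $M$ is a double tailed diamond, then $k=k'$.
\item If $M$ is the $E_7$ poset, then $k=k'=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the elbows of a diamond of $M$ as level $0$ for both $P$ and $M$. Both expansions are regular by Theorem \ref{TheoremKnown}(a) and Proposition \ref{PropRegular}. Their difference is the sum over the height functions that excite an element outside $M$. Such a function excites an upper cover of $v$ or a lower cover of $u$, and everything between that element and level $0$. For $M=[b] \oplus ([1] \sqcup [1]) \oplus [b]$, the difference therefore begins with $q^{b+1}(kz^2+k'z^{-1})\eps^{-1}$. This proves (a). For (b), the coefficient of $q^5$ in the difference is $k'z^{-1}\eps^{-1}$ at the lowest diamond and $kz^2\eps^{-1}$ at the highest diamond.
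\end{proof}

\begin{proposition}\label{PropBuild}
The poset $P$ is minuscule.
\end{proposition}

\begin{proof}
Draw the paths of Theorem \ref{TheoremDiamond} from left to right. Say an element is \emph{extended} if it is the only lower cover of some element. Each rank consists of the tops $x \vee x'$ of the edges in the previous rank, together with extensions of the ends of that rank. Extending the top of a diamond creates a neck of length $2$. Chains are minuscule. So suppose $P$ begins with $t_1 \to \cdots \to t_a$, each alone in its rank, followed by a diamond $(t_a;\alpha,\beta;n_1)$.

Let $a=1$. We claim there is no tail of length $2$. By the proof of Lemma \ref{LemPaths}(b), a lowest one either comes from a neck of a lower diamond or ends at an element that is alone in its rank. In the second case, descending through the ranks of size one also reaches a diamond with a neck of length $2$. Both cases contradict EQ. So no top is extended. Hence each side is extended for some time and then never again, and $P$ is a rectangle.

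Let $a \ge 2$. Then $n_1$ has an extension $n_2$. Since $n_1$ has at most two upper covers, we may assume $\alpha$ is not extended. Suppose $\beta$ is not extended either. Choose the largest double tailed diamond around $\alpha$ and $\beta$ that is a union of ranks. In Lemma \ref{LemEnds}(a) we have $k=k' \le 1$, and maximality excludes $k=k'=1$. So $P$ is this double tailed diamond. From now on let $\beta$ have an extension $\beta'$.

Let $a=2$. Consider an odd rank with at least two elements. Suppose its left end is not extended, and its leftmost diamond has a tail of length $2$ but none of length $3$. This holds in rank $3$. By EQ the top $y$ of that diamond has one extension, and this extension is not extended. If $y$ is alone in its rank, then $P$ ends with the extension. Otherwise the same description holds two ranks higher. By Lemma \ref{LemPaths}(b) and its proof there are no other tails of length $2$, and so no other necks. Hence the right side is extended for some time and then never again. So $P$ is a shifted staircase.

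Let $a \ge 3$. By EQ the element $n_2$ has an extension $n_3$, and $n_3$ has an extension $n_4$ exactly when $a \ge 4$. Put $\gamma := n_1 \vee \beta'$, $\delta := n_2 \vee \gamma$, and $\mu := n_3 \vee \delta$. The diamond with top $\delta$ has the tail $\alpha \to n_1$ and no longer one. So $\delta$ has an extension $\delta'$ that is not extended. Since $\mu$ and $\delta'$ are the two upper covers of $\delta$, neither $\beta'$ nor $\gamma$ is extended. The diamond with top $y := \mu \vee \delta'$ therefore has the tail $\beta' \to \gamma \to \delta$ and no longer one. So it has a neck $y \to s \to s'$ with $s'$ not extended.

If $a=3$, then $\mu$ is not extended, because its diamond has no tail of length $2$. So $P$ ends at $s'$, and it is the $E_6$ poset.

If $a \ge 4$, put $y' := n_4 \vee \mu$, $x := y' \vee y$, $c := x \vee s$, and $d := c \vee s'$. The diamond with top $c$ has the tail $\delta' \to y$ and no longer one. So $c$ has an extension $c'$ that is not extended. Since $d$ and $c'$ are the two upper covers of $c$, none of $n_4$, $y'$, and $x$ is extended. Nor is $d$, because its diamond has no tail of length $2$. So $c' \vee d$ is alone in its rank. Its diamond has the tail $n_4 \to y' \to x \to c$. Hence it has exactly one neck of each of the lengths $2$, $3$, and $4$. The ranks from $t_{a-3}$ to the end of the longest of these necks form the $E_7$ poset. By Lemma \ref{LemEnds}(b) this is all of $P$.
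\end{proof}

A poset satisfies NCC and TN exactly when its connected components do. So Theorem \ref{TheoremKnown} and Proposition \ref{PropBuild} give our main result.

\begin{theorem}\label{TheoremClassify}
A finite poset is a disjoint union of minuscule posets if and only if it is Gaussian and satisfies NCC and TN.
\end{theorem}

The following corollary applies, for example, to skew shapes in every dimension.

\begin{corollary}
A finite convex subposet of $\mathbb{Z}^n$ is Gaussian if and only if its connected components are rectangles.
\end{corollary}

\begin{proof}
The property NCC is inherited from $\mathbb{Z}^n$. Let $w$ be the bottom of a diamond with a lower cover $w-e_k$. Choose an elbow $w+e_i$ with $i \ne k$. By convexity $w-e_k+e_i$ is a second upper cover of $w-e_k$. So there are no tails of length $2$, and TN holds. The only posets in Table \ref{TableMinuscule} without such tails are the rectangles.
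\end{proof}

\section{Gaussian posets and $P$-minuscule representations}\label{SectionRep}

Strayer showed that the splits of a colored poset $P$ carry a $P$-minuscule representation exactly when $P$ is $\Gamma$-colored minuscule. He also showed that the finite $\Gamma$-colored minuscule posets are the disjoint unions of Proctor's colored minuscule posets; see \cite{Unify,Min}. Combining these results with Theorem \ref{TheoremClassify} recovers the coloring and the representation from the enumeration.

\begin{corollary}
Let $P$ be a nonempty finite poset that satisfies NCC and TN. Then $P$ is Gaussian if and only if it can be colored by a Dynkin diagram so that its splits carry a $P$-minuscule representation.
\end{corollary}

We close with what remains of the conjecture. The order dual of a Gaussian poset is Gaussian, as one sees by replacing $f$ with $m-f$. So a connected counterexample either has a criss cross, or it fails both TN and the dual of TN. The conjecture is thus equivalent to the statement that every Gaussian poset satisfies NCC and TN. We used NCC to make hinges unique, and we used TN only to obtain $\tau_l \ge 0$. Without these properties the polar coefficients of Section \ref{SectionDiamond} contain terms of both signs, which may come from different paths of sites. We do not know how to rule out cancellation among them.

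\end{document}
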